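\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Point charge potentials along lines]{Point charge potentials along lines:\\ the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all real exponents $p$ for which a nonconstant restriction to a line of $\sum_{j=1}^N\zeta_j|X-A_j|^{-p}$, with the charges off the line, always has at most $2N-1$ critical points. This happens exactly when $p\geq-1$ or $p$ is an integer. The same exponents characterize the bound of $2N-2$ zeroes. For screened potentials, which include the Yukawa potential, the bound $2N-1$ holds exactly when $p\geq-1$ or $p$ is an odd integer. For $p>0$ we also prove the sharp bound $2N$ on circles.
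\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Maxwell's problem asks how many equilibria $N$ point charges can create. Gabrielov--Novikov--Shapiro \cite[Conjecture 1.9]{GNS} proposed a one-dimensional version: for $p\geq1$, the restriction of $\sum_j\zeta_j|X-A_j|^{-p}$ to a line should have at most $2N-1$ critical points. Duan \cite{Duan} and Oliveira \cite{Oliveira} independently proved this for every $p>0$. Duan counts multiplicities when no charge is on the line, and records the refinement $2N-N_0-1$ when $N_0$ charges are on it.

The zeroes of the same functions were studied by Binyamini--Kiro--Logunov--Novikov--Zakharov \cite{BKLNZ}. They obtain the sharp bound $2N-2$ for $p\geq1$, the bound $2N$ for $p=-1$, which answers a question of Alon, and a cubic bound for arbitrary exponents. They leave open the extension of their sharp bound, and single out $p<-1$ as the more difficult range. (For $0<p<1$ it follows from \cite{Duan,Oliveira} and Rolle's theorem.)

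Here we find the exact range of validity of both bounds. For critical points we also allow screening. Given $p\in\bbR$ and $\kappa\geq0$, let
\[
\Phi(\rho)=\Phi_{p,\kappa}(\rho)=
\begin{cases}
\rho^{-p}, & \kappa=0,\ p\neq0,\\
-\log\rho, & \kappa=0,\ p=0,\\
\rho^{-p/2}K_{p/2}(\kappa\rho), & \kappa>0,
\end{cases}
\]
where $K_{p/2}$ is the modified Bessel function. Up to constants, $\kappa>0$ gives the Yukawa potential $e^{-\kappa\rho}/\rho$ for $p=1$ and the Mat\'ern kernels for $p<0$. With $\phi(t)=\Phi(\sqrt t)$, the restriction of $\sum_j\zeta_j\Phi(|X-A_j|)$ to a line $L\subset\bbR^d$, $d\geq2$, is
\begin{equation}\label{eq:V}
V(x)=\sum_{j=1}^N\zeta_j\,\phi(R_j(x)),\qquad R_j(x)=(x-a_j)^2+b_j^2,
\end{equation}
where $b_j\geq0$ is the distance from $A_j$ to $L$. After collecting terms, we always assume that the points $z_j=(a_j,b_j)$ are distinct and that the real numbers $\zeta_j$ are nonzero. We consider $V$ on $D=\bbR\setminus\{a_j:b_j=0\}$.

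\subsection{Main results}

Let $M_{p,\kappa}(N)$ be the supremum of the number of zeroes of $V'$, counted with multiplicity, over all nonconstant $V$ generated by at most $N$ charges, none of them on $L$.

\begin{theorem}\label{thm:main}
The inequality $M_{p,\kappa}(N)\leq2N-1$ holds for every $N$ if and only if
\begin{equation}\label{eq:admissible}
p\geq-1,\quad\text{or}\quad p\text{ is an odd integer},\quad\text{or}\quad\kappa=0\text{ and }p\text{ is an even integer}.
\end{equation}
If $p>-1$, charges on $L$ may be allowed: when $N_0$ of the $N\geq1$ numbers $b_j$ vanish, $V$ has at most $2N-N_0-1$ critical points in $D$, counted with multiplicity.
\end{theorem}

The case $p>0$, $\kappa=0$ contains the main theorem of \cite{Oliveira}. For the pairs excluded by \eqref{eq:admissible}, the growth in $N$ is still linear, but with a larger slope.

\begin{theorem}\label{thm:bad}
Suppose that \eqref{eq:admissible} fails, and let $r\geq1$ be the integer nearest to $|p|/2$. Then
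\[
2N-1+2r\Big\lfloor\frac{N}{2r+2}\Big\rfloor\leq M_{p,\kappa}(N)\leq2(r+1)N+2r-1.
\]
If $\kappa=0$, then $M_{p,0}(N)=2N-1$ for $N\leq r$, and $M_{p,0}(N)\geq2N+1$ for $N\geq r+2$.
\end{theorem}

For instance, three charges give at most five critical points for the kernels $\rho$, $\rho^2$ and $\rho^3$, but they can give seven for every other power between $1$ and $3$. The next result decides when the sharp bound of \cite{BKLNZ} holds. In particular, it lowers $2N$ to $2N-2$ for square roots of positive quadratics, which matches the example in \cite{BKLNZ}.

\begin{theorem}\label{thm:zeros}
Let $p\neq0$. The following are equivalent.
\begin{enumerate}
\item For every $N$, each function $\sum_{j=1}^N\zeta_jR_j^{-p/2}\not\equiv0$ with all $b_j>0$ has at most $2N-2$ distinct real zeroes.
\item Either $p\geq-1$ or $p$ is an integer.
\end{enumerate}
\end{theorem}

Finally, for the potentials of \cite{Duan,Oliveira} the line can be replaced by a circle.

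\begin{theorem}\label{thm:circle}
Let $p>0$. A nonconstant restriction of $\sum_{j=1}^N\zeta_j|X-A_j|^{-p}$ to a circle which avoids the charges has at most $2N$ critical points, counted with multiplicity.
\end{theorem}

For $p>-1$ we follow the duality of \cite{Oliveira}: too many zeroes of $V'$ yield a planar potential of collinear charges with too many critical points. Screening allows that potential to have local extrema, which spoils the degree count. In Section \ref{sec:local} we remove them by dividing by a positive solution of its equation. This is a classical device, also used in \cite{BKLNZ}; here the solution must be constant in the direction of $L$. Sections \ref{sec:count} and \ref{sec:evaluation} contain the count and the duality.

Below $p=-1$ the local analysis breaks down. Section \ref{sec:integer} reduces the integer exponents in \eqref{eq:admissible} to positive ones, using a differential operator when $\kappa>0$ and an integral transform when $\kappa=0$. Section \ref{sec:bad} constructs the counterexamples. Distant charges imitate a polynomial, and a cluster of charges near $L$ imitates a multipole. For $p<-1$ the two resulting lists of powers of $x$ interlace, and neighbouring powers of equal parity produce extra zeroes. Section \ref{sec:circle} treats circles.

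\begin{remark}[Sharpness]
By Lemma \ref{lem:far}, under \eqref{eq:admissible} we have $M_{p,\kappa}(N)=2N-1$, except that $M_{-2k,0}(N)=2\min(N,k)-1$ for the polynomial kernels $\rho^{2k}$. The bound in Theorem \ref{thm:circle} is attained by positive charges placed close to $N$ distinct points of the circle, since these create $N$ local maxima.
\end{remark}

\begin{remark}[What is left open]
In Theorem \ref{thm:bad} we do not decide the case $N=r+1$, nor whether there is a linear upper bound independent of $p$.
\end{remark}

\section{Local analysis of the auxiliary potential}\label{sec:local}

We use the following properties of $\Phi$. For $\kappa>0$ they are standard facts about Bessel functions \cite[\S\S10.25--10.40]{DLMF}.
\begin{enumerate}
\item[(a)] $4t\phi''+2(p+2)\phi'=\kappa^2\phi$.
\item[(b)] $\phi_{p,\kappa}'$ is a nonzero multiple of $\phi_{p+2,\kappa}$, unless $(p,\kappa)=(-2,0)$.
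\item[(c)] If $p>-1$, then as $\rho\to0$ we have $\Phi=o(\Phi')$ and $\Phi^{(i)}\sim c_i\rho^{-p-i}$ with $c_i\neq0$, for all $i\geq1$.
\item[(d)] If $\kappa>0$, then $\Phi$ is positive and decreasing, and decays exponentially with all its derivatives.
\end{enumerate}

Assume $p>-1$ until the end of Section \ref{sec:evaluation}. By (a), the function $G(x;a,b)=\phi((x-a)^2+b^2)$ solves $G_{aa}+G_{bb}+\frac pbG_b=\kappa^2G$. So does
\[
h(b)=\sum_{k\geq0}\frac{(\kappa b/2)^{2k}}{k!\,(\nu)_k},\qquad \nu=\frac{p+1}2,
\]
where $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$. Since $\nu>0$, we have $h\geq1$. The quotient $H=G/h$ is even in $b$ and, for each $x$, solves
\begin{equation}\label{eq:pde}
v_{aa}+v_{bb}+\Big(\frac pb+\beta(b)\Big)v_b=0
\end{equation}
with $\beta=2h'/h$. The next lemma is in \cite{Duan,Oliveira} for $p>0$ and $\beta=0$. We check that the argument of \cite{Oliveira} extends.

\begin{lemma}\label{lem:local}
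Let $p>-1$ and let $\beta$ be real analytic. Let $v$ be a nonconstant real analytic solution of \eqref{eq:pde}, even in $b$, on a connected domain. Let $z$ be a critical point, and let $\mu(z)+1\geq2$ be the order of vanishing of $v-v(z)$ there. Then $|\nabla v(z+y)|\asymp|y|^{\mu(z)}$ for small $y$, the local degree of $\nabla v$ at $z$ is $-\mu(z)$, and $z$ is not a local extremum.
\end{lemma}

\begin{proof}
Let $P$ be the leading homogeneous term of $v-v(z)$, of degree $k=\mu(z)+1$. We claim that $\nabla P$ vanishes only at the origin and has degree $1-k$. If $z$ is off the axis $\{b=0\}$, the lowest order terms of \eqref{eq:pde} say that $P$ is harmonic, and the claim is clear.

On the axis, $P=\sum_jc_ja^{k-2j}b^{2j}$ solves \eqref{eq:pde} with $\beta=0$. This means that
\[
(k-2j)(k-2j-1)c_j+(2j+2)(2j+1+p)c_{j+1}=0.
\]
As $2j+1+p>0$, we get $c_0\neq0$, and $P/c_0$ is determined by $p$ and continuous in $p\in(-1,\infty)$. On the punctured axis, $P_a=kc_0a^{k-1}\neq0$. Off the axis, the angular part of $P$ is a nonzero solution of a regular second order linear ODE, so it has no double zero and again $\nabla P\neq0$. The degree is therefore independent of $p$, and at $p=0$ the polynomial is harmonic. This proves the claim, and the first two assertions follow.

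If $P$ did not change sign, it would have no zero off the origin, because such a zero would be critical. Its gradient would then be transverse to the unit circle and have degree $1$. Hence $P$ changes sign.
\end{proof}

We call $\mu(z)$ the multiplicity of $z$.

\section{Counting critical points}\label{sec:count}

\begin{proposition}\label{prop:count}
Let $x_k$ be finitely many distinct real numbers, let $m_k\geq1$, and put $m=\sum_km_k$. If the coefficients of
\begin{equation}\label{eq:v}
v(a,b)=\sum_k\sum_{i=0}^{m_k-1}\eta_{k,i}\,\partial_x^iH(x_k;a,b)
\end{equation}
are not all zero, then $v$ is nonconstant, and its critical points in $\Omega=\bbR^2\setminus\{(x_k,0)\}_k$ have total multiplicity at most $m-1$.
\end{proposition}

\begin{proof}
If some $\eta_{k,i}\neq0$, then (c) shows that $v_a(a,0)$ is unbounded as $a\to x_k$. So $v$ is nonconstant and Lemma \ref{lem:local} applies.

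Suppose that finitely many critical points have total multiplicity at least $m$, and surround them by small disjoint closed disks in $\Omega$. The total multiplicity in a disk is minus the degree of $\nabla v$ on its boundary. It is therefore unchanged if $v$ is replaced by another function of the form \eqref{eq:v} which is $C^1$-close on the disks. Replace $\partial_x^iH(x_k;\cdot)$ by the difference quotient on the nodes $x_k,x_k+t,\ldots,x_k+it$, with $t$ small, and then perturb the coefficients. After renaming, we may assume that
\[
v=\sum_{k=1}^m\eta_kH(x_k;\cdot),\qquad\text{all }\eta_k\neq0.
\]
By (c), near each of the poles $(x_k,0)$ the gradient is asymptotic to a nonzero radial field. It has degree $1$ on a small circle around the pole.

If $\kappa=0$, we may also assume that $\eta=\sum\eta_k\neq0$. Then $\nabla v=\eta\Phi'(\rho)\partial_\rho+O(\rho^{-p-2})$ at infinity, so the degree on a large circle is $1$. Thus $m-\sum\mu(z)=1$, a contradiction.

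Let $\kappa>0$. Zero is a regular value of $v$ exactly when $-\eta_1$ is a regular value of
\[
\sum_{k\geq2}\eta_kH(x_k;\cdot)/H(x_1;\cdot).
\]
By Sard's theorem, a small change in $\eta_1$ achieves this. By (d), the same change can make the limit of $v$ at every pole, finite or not, different from zero. Choose $\epsilon>0$ so that $\pm\epsilon$ are regular values, and let $\Sigma$ be the union of $\{|v|\geq\epsilon\}$ and the poles. Recall that $v\to0$ at infinity. For small $\epsilon$, the set $\Sigma$ is therefore a compact surface with boundary, whose interior contains the poles and the critical points in our disks. As $\nabla v$ is transverse to $\partial\Sigma$, the Poincar\'e--Hopf theorem \cite[\S6]{Milnor} gives
\begin{equation}\label{eq:PH}
m-\sum_{z\in\Sigma}\mu(z)=\chi(\Sigma)=2-\chi(\Sigma'),
\end{equation}
where $\Sigma'$ is the closure of the complement of $\Sigma$ in the sphere $\bbR^2\cup\{\infty\}$.

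A component of $\Sigma'$ has Euler characteristic $1$ if it is a disk, and at most $0$ otherwise. On the boundary of a disk component $v$ is constant. Since $v$ has no local extremum in $\Omega$, such a component must contain $\infty$. Hence $\chi(\Sigma')\leq1$, and \eqref{eq:PH} gives $\sum_{z\in\Sigma}\mu(z)\leq m-1$, again a contradiction.
\end{proof}

\section{The evaluation matrix with multiple nodes}\label{sec:evaluation}

\begin{proposition}\label{prop:Haar}
Let $p>-1$ and $\kappa\geq0$. For each $j$ with $b_j>0$ choose $n_j\geq1$, and take the $2n_j$ functions
\[
\partial_b^i\partial_aH(x;z_j),\qquad\partial_b^{i+1}H(x;z_j),\qquad0\leq i<n_j.
\]
For each $j$ with $b_j=0$ take only $\partial_aH(x;z_j)$. Call the resulting functions $\psi_1,\ldots,\psi_m$. Then every nontrivial linear combination of them has at most $m-1$ zeroes in $D$, counted with multiplicity.
\end{proposition}

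\begin{proof}
Otherwise some nontrivial combination vanishes to order at least $m_k$ at points $x_k\in D$, with $\sum m_k=m$. Consider the square matrix with entries $\psi_l^{(i)}(x_k)$, whose rows are indexed by the pairs $(k,i)$ with $i<m_k$. It is singular. Let $(\eta_{k,i})$ be a nontrivial relation among its rows, and define $v$ by \eqref{eq:v}.

If $b_j>0$, the relation says that $\partial_b^i\nabla v(z_j)=0$ for $i<n_j$. The first assertion of Lemma \ref{lem:local}, used along the vertical line through $z_j$, gives $\mu(z_j)\geq n_j$. The mirror point $(a_j,-b_j)$ has the same multiplicity. If $b_j=0$, then $z_j\in\Omega$, the relation gives $v_a(z_j)=0$, and $v_b(z_j)=0$ by symmetry. The total multiplicity is at least $m$, contrary to Proposition \ref{prop:count}.
\end{proof}

Since $V'=-\sum_j\zeta_jh(b_j)\partial_aH(x;z_j)$, the choice $n_j=1$, for which $m=2N-N_0$, proves all the assertions of Theorem \ref{thm:main} for $p>-1$.

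\section{Negative integer exponents}\label{sec:integer}

From now on all $b_j$ are positive, and we write $q=-p$.

\subsection{Screened potentials}

Let $R=(x-a)^2+B$, and recall that $\nu=(p+1)/2$. For any $p$ and $\kappa$, property (a) reads $(\kappa^2-\partial_x^2)\phi(R)=4(B\partial_B+\nu)\partial_B\phi(R)$. Iterating,
\begin{equation}\label{eq:iterate}
(\kappa^2-\partial_x^2)^k\phi(R)=4^k\Big[\prod_{i=0}^{k-1}(B\partial_B+\nu+i)\Big]\partial_B^k\phi(R)=4^k\sum_{i=0}^kc_{k,i}B^i\phi^{(k+i)}(R),
\end{equation}
with $c_{k,0}=(\nu)_k$ and $c_{k,k}=1$.

\begin{proposition}\label{prop:odd}
If $\kappa>0$ and $p=1-2k$ with $k\geq1$ an integer, then $M_{p,\kappa}(N)\leq2N-1$.
\end{proposition}

\begin{proof}
Here $\nu=1-k$, so the bracket in \eqref{eq:iterate} equals $B^k\partial_B^k$. By (b),
\[
W=(\kappa^2-\partial_x^2)^kV=4^k\sum_j\zeta_jb_j^{2k}\phi^{(2k)}(R_j)
\]
is a potential with exponent $2k+1$, and so $W'$ has at most $2N-1$ zeroes with multiplicity. If $F$ is bounded, then $e^{\pm\kappa x}F$ tends to zero at one end of $\bbR$. By Rolle's theorem, $(\kappa\pm\partial_x)F$ then has at least as many zeroes as $F$. All derivatives of $V$ are bounded, so $2k$ such steps lead from $V'$ to $W'$.
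\end{proof}

\subsection{Unscreened potentials}

Let $\kappa=0$. A function on $S^1$ or $\bbR^2\setminus\{0\}$ will be called even or odd according to its behaviour under $w\mapsto-w$. If it is even or odd, and positively homogeneous in the second case, we write $Z$ for the number of its zeroes in $\RP^1$ with multiplicity. We write $Z_*$ for the number of distinct ones. For $\alpha>-1$ and $f$ real analytic on $S^1$, set
\[
T_\alpha f(w)=\int_{\{u\in S^1:\,\langle w,u\rangle>0\}}\langle w,u\rangle^\alpha f(u)\,du,\qquad w\neq0.
\]
This function is homogeneous of degree $\alpha$. On $S^1$ it is a convolution, so it is analytic and has the parity of $f$. For $\alpha>0$ and $e\in\bbR^2$,
\begin{equation}\label{eq:lower}
\partial_eT_\alpha f=\alpha\,T_{\alpha-1}(\langle e,\cdot\rangle f).
\end{equation}
The next lemma is a form of Sylvester's rule of signs for powers of linear forms, and is proved by his method; see \cite{Reznick}. It belongs to the theory of cyclic variation diminishing kernels \cite{PS}, and we claim no novelty for it.

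\begin{lemma}\label{lem:Sylvester}
Let $f\not\equiv0$ be analytic, even or odd, with $2S$ sign changes on $S^1$.
\begin{enumerate}
\item If $\alpha>S-1$, then $Z(T_\alpha f)\leq S$.
\item If $\alpha\geq0$ is an integer and $S-\alpha$ is odd, then $Z_*(T_\alpha f)\leq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be analytic, even or odd, and homogeneous of degree $\alpha$. For $e\neq0$ we have $Z(F)\leq Z(\partial_eF)+1$, and likewise for $Z_*$. Indeed, take coordinates $(x,y)$ with $e=(1,0)$. On the line $y=1$ at most one zero is lost, by Rolle's theorem. At the remaining point of $\RP^1$ nothing is lost, because Euler's identity gives $F_x(1,y)=\alpha F(1,y)-yF_y(1,y)$.

If $f$ changes sign at $\pm u_0$ and $e\perp u_0$, then $\langle e,\cdot\rangle f$ has $2(S-1)$ sign changes. So \eqref{eq:lower} lowers both $\alpha$ and $S$ by one, at the cost of at most one zero. Note also that $f$ is even exactly when $S$ is even.

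In case (1), after $S$ steps we reach $T_{\alpha-S}g$ with $g\not\equiv0$ analytic and of one sign. This function has no zeroes. In case (2) we may assume that $\alpha<S$. After $\alpha$ steps we reach $T_0g$, where $g$ is odd with $2(S-\alpha)$ sign changes. In terms of the angle on $S^1$, we have $(T_0g)'(\theta)=2g(\theta+\pi/2)$. Hence $S^1$ is a union of $2(S-\alpha)$ arcs on which $T_0g$ is strictly monotone, and $Z_*(T_0g)\leq S-\alpha$.
\end{proof}

Put $Q_j(x,y)=(x-a_jy)^2+b_j^2y^2$ and $\widehat V=\sum_j\zeta_jQ_j^{q/2}$. The forms $Q_j$ are positive definite and pairwise nonproportional. So in any linear coordinates $\widehat V(x,1)$ has the form \eqref{eq:V}, with the same $N$.

\begin{lemma}\label{lem:transform}
If $q>0$, then $\widehat V=T_qf_0$ for an even analytic $f_0$ with $Z(f_0)\leq2N-2$.
\end{lemma}

\begin{proof}
We use the classical formula for the cosine transform of an ellipse. Let $Q_j^*$ be the form whose matrix is inverse to that of $Q_j$, and consider $\int_{\langle w,\xi\rangle>0}\langle w,\xi\rangle^qe^{-Q_j^*(\xi)}d\xi$. A linear substitution shows that it is a positive multiple of $Q_j(w)^{q/2}$. Polar coordinates show that it is a positive multiple of $T_q[(Q_j^*)^{-(q+2)/2}](w)$. Thus $\widehat V=T_qf_0$ with
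\[
f_0=\sum_jc_j\zeta_j(Q_j^*)^{-(q+2)/2},\qquad c_j>0.
\]
In any linear coordinates, $W=f_0(\cdot,1)$ is a potential with exponent $q+2>0$, so $W'$ has at most $2N-1$ zeroes with multiplicity. In particular $f_0\not\equiv0$, and we may choose the coordinates so that $f_0(1,0)\neq0$. Since $W$ tends to zero at $\pm\infty$, Rolle's theorem gives $Z(f_0)+1\leq2N-1$.
\end{proof}

\begin{proposition}\label{prop:integer}
If $q$ is a positive integer, or if $q>2N-1$, then $M_{-q,0}(N)\leq2N-1$.
\end{proposition}

\begin{proof}
By \eqref{eq:lower}, $V'(x)=T_\alpha f(x,1)$ with $\alpha=q-1$ and $f(u)=qu_1f_0(u)$. The function $f$ is odd and $Z(f)\leq2N-1$. If $q>2N-1$, Lemma \ref{lem:Sylvester}(1) applies. If $q\leq2N-1$ is even, then $V'$ is a polynomial of degree less than $q$.

Let $q$ be odd. By Lemma \ref{lem:Sylvester}(2),
\begin{equation}\label{eq:distinct}
Z_*(T_\alpha g)\leq Z(g)\qquad\text{for every odd analytic }g\not\equiv0.
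\end{equation}
It remains to account for multiplicities. Let $\mathcal T$ be the space of restrictions to $S^1$ of binary forms of degree $2N-1$. It is preserved by convolutions, and $T_\alpha$ is injective on it by \eqref{eq:distinct}. Hence $g\mapsto T_\alpha g(\cdot,1)$ is an isomorphism from $\mathcal T$ onto
\[
\{\omega P:P\text{ a polynomial},\ \deg P\leq2N-1\},\qquad\omega=(1+x^2)^{(\alpha+1-2N)/2}.
\]
Suppose that $V'$ has $2N$ zeroes with multiplicity. Let $2N$ distinct nodes converge to them, and let $P$ interpolate $V'/\omega$ at the nodes. By Newton's interpolation formula $P\to0$, so the corresponding $g\in\mathcal T$ tends to zero. By Rolle's theorem, a $C^\infty$-small perturbation cannot increase the total multiplicity of the zeroes of $f$. So eventually $Z(f-g)\leq2N-1$. But $T_\alpha(f-g)$ vanishes at the $2N$ nodes, contradicting \eqref{eq:distinct}.
\end{proof}

\section{The remaining exponents}\label{sec:bad}

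We first describe what distant charges and clusters can imitate.

\begin{lemma}\label{lem:far}
Let $n\geq1$, and suppose that $\phi$ is not a polynomial of degree less than $n$. For $e\in\bbR^{2n}$ near $e^0=(0,\ldots,0,1)$ there are potentials $V_e$ of $n$ charges off $L$ such that, uniformly in $e$,
\[
V_e(x)=V_e(0)+e_1x+\cdots+e_{2n}x^{2n}+O(x^{2n+1}).
\]
In particular, $M_{p,\kappa}(n)\geq2n-1$.
\end{lemma}

\begin{proof}
By (b) and (c), $\phi$ is either a polynomial or singular at $0$. In the second case it solves no linear ODE with constant coefficients. So in both cases $\phi',\ldots,\phi^{(n)}$ are linearly independent. By analyticity, for generic $b_j>0$ the matrix $[\phi^{(k)}(b_j^2)]_{k,j=1}^n$ is invertible and the cofactors of its last row are nonzero. Fix such $b_j$, and regard the Taylor coefficients $e_i$ of $V$ as functions of the $\zeta_j$ and $a_j$. When all $a_j=0$,
\[
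e_{2k}=\frac1{k!}\sum_j\zeta_j\phi^{(k)}(b_j^2),\qquad e_{2k-1}=0,\qquad\frac{\partial e_{2k-1}}{\partial a_j}=-\frac{2k}{k!}\zeta_j\phi^{(k)}(b_j^2).
\]
Thus $e=e^0$ has a solution, and by Cramer's rule all its $\zeta_j$ are nonzero. The Jacobian there is block triangular with invertible diagonal blocks, so the inverse function theorem gives $V_e$.

For the last assertion, take a monic polynomial $P=\sum P_ix^i$ of degree $2n$ with $2n$ simple real roots, and put $e_i=\epsilon^{2n-i}P_i$. Then $\epsilon^{-2n}(V_e(\epsilon x)-V_e(0))\to P(x)-P(0)$ as $\epsilon\to0$. So $V_e$ takes some value $2n$ times, and Rolle's theorem applies.
\end{proof}

\begin{lemma}\label{lem:cluster}
Suppose that $p$ is not a negative odd integer. Every function $\sum_{j=0}^{2n-2}c_j\partial_x^j\Phi(|x-a|)$ is a limit, locally uniformly on $\bbR\setminus\{a\}$, of potentials of at most $n$ charges off $L$.
\end{lemma}

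\begin{proof}
We may take $a=0$ and, by density, $c_{2n-2}\neq0$. Introduce parameters $y_0,\ldots,y_{2n-2}$ and set
\[
w(B)=\sum_{i=0}^{n-1}y_{2i}B^i,\qquad\gamma(B)=\sum_{i=1}^{n-1}y_{2i-1}B^i.
\]
The Taylor coefficient of $B^{n-1}$ in $w(B)\phi((x+\gamma(B))^2+B)$ is the limit, as $t\downarrow0$, of the divided differences on the nodes $t,2t,\ldots,nt$. Each of these is a potential of at most $n$ charges off $L$.

Since $(\nu)_k\neq0$, formula \eqref{eq:iterate} at $B=0$ expresses $\phi^{(k)}(x^2)$ through derivatives of $\Phi(|x|)$. We obtain the Taylor expansion
\[
w\,\phi((x+\gamma)^2+B)=\sum_{k,l\geq0}\frac{w\,\gamma^lB^k}{l!\,k!\,4^k(\nu)_k}\,\partial_x^l(\kappa^2-\partial_x^2)^k\Phi(|x|).
\]
In the coefficient of $B^{n-1}$, a monomial in the $y_i$ whose indices add up to $j$ multiplies an operator of order exactly $2n-2-j$. So the coefficient of $\partial_x^{2n-2-j}$ is a polynomial in $y_0,\ldots,y_{j-1}$, plus a nonzero multiple of $y_j$ if $j$ is even, or of $y_0y_j$ if $j$ is odd. For $j=0$ it is just a nonzero multiple of $y_0$. We can therefore solve successively for $y_0\neq0,y_1,\ldots,y_{2n-2}$.
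\end{proof}

Until the end of the proof of Theorem \ref{thm:bad}, assume that \eqref{eq:admissible} fails. Then $q=2r+\delta$ with $|\delta|<1$, and $\delta=0$ is possible only for $\kappa>0$. Let $\ell(x)=|x|^\delta$ if $\delta\neq0$, and $\ell(x)=-\log|x|$ if $\delta=0$. The series for $K_{q/2}$ \cite[(10.27.4), (10.31.1)]{DLMF} gives
\begin{equation}\label{eq:series}
\Phi(|x|)=A(x^2)+x^{2r}\ell(x)C(x^2),
\end{equation}
with $A,C$ entire and $C(0)\neq0$. For $\kappa=0$ this holds with $A=0$ and $C=1$. We say that a function has $S$ sign changes if it takes alternating signs at some $S+1$ increasing points.

\begin{lemma}\label{lem:model}
Let $\xi_1,\ldots,\xi_s$ be distinct, $1\leq n\leq r+1$ and $n'\geq1$. If $\kappa>0$, assume that $n'\geq r+1$. Let $P$ be a monic polynomial of degree $2n'$, and suppose that
\begin{equation}\label{eq:model}
F(x)=P(x)+\sum_{k=1}^s\ \sum_{i=2r+2-2n}^{2r}d_{k,i}(x-\xi_k)^i\ell(x-\xi_k)
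\end{equation}
has $S$ sign changes on $\bbR\setminus\{\xi_k\}_k$. Then there are a potential $V$ of at most $n'+sn$ charges off $L$ and a constant $c$ such that $V-c$ has $S$ sign changes.
\end{lemma}

\begin{proof}
By \eqref{eq:series}, as $\epsilon\downarrow0$,
\[
\epsilon^{-q}\Phi(\epsilon|x|)=C(0)x^{2r}\ell(x)+\sum_{i=0}^rt_i(\epsilon)x^{2i}+o(1),\qquad t_i(\epsilon)=O(\epsilon^{2i-q}|\log\epsilon|),
\]
with all derivatives, locally uniformly in $x\neq0$. For $j\leq2r$, the $j$-th derivative of $x^{2r}\ell$ is a nonzero multiple of $x^{2r-j}\ell$, plus a multiple of $x^{2r-j}$ when $\delta=0$. Hence a fixed linear combination of the functions $\epsilon^{-q}\partial_x^j[\Phi(\epsilon|x-\xi_k|)]$, with $j\leq2n-2$, has the form
\[
U_\epsilon=F-P+P_\epsilon+o(1).
\]
Here $P_\epsilon$ is a polynomial of degree at most $2r$ whose coefficient of $x^i$ is $O(\epsilon^{i-q}|\log\epsilon|)$. It vanishes if $\kappa=0$.

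For $1\leq i\leq2n'$, let $e_i$ be $\epsilon^{2n'-i}$ times the coefficient of $x^i$ in $P-P_\epsilon$. Then $e\to e^0$; for $\kappa>0$ this uses $2n'\geq2r+2>q$. By Lemma \ref{lem:far}, $\epsilon^{-2n'}V_e(\epsilon x)=c_\epsilon+P-P_\epsilon+O(\epsilon)$ for some constants $c_\epsilon$. Therefore
\[
U_\epsilon(x)+\epsilon^{-2n'}V_e(\epsilon x)-c_\epsilon\longrightarrow F(x).
\]
Fix $\epsilon$ so that the left side has $S$ sign changes. By Lemma \ref{lem:cluster}, $U_\epsilon(x)$ can be approximated by $W(\epsilon x)$, with $W$ a potential of at most $sn$ charges off $L$. Take $V=W+\epsilon^{-2n'}V_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
\emph{The upper bound.} By (b), $\phi^{(r)}$ is a nonzero multiple of the kernel with exponent $-\delta>-1$. By \eqref{eq:iterate},
\[
(\kappa^2-\partial_x^2)^rV'=4^r\sum_j\zeta_j\sum_{i=0}^rc_{r,i}b_j^{2i}\,\partial_x\phi^{(r+i)}(R_j).
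\]
Let $H$ now refer to the exponent $-\delta$. As $b_j>0$, the function $\partial_x\phi^{(r+i)}(R_j)$ is a combination of the $\partial_b^l\partial_aH(x;z_j)$ with $l\leq i$, in which $l=i$ occurs with a nonzero coefficient. Since $c_{r,r}=1$, the right side is a nontrivial combination as in Proposition \ref{prop:Haar}, with all $n_j=r+1$. It has at most $2(r+1)N-1$ zeroes. By Rolle's theorem, each of the $2r$ factors $\kappa\pm\partial_x$ removes at most one zero, which gives the upper bound.

If $\kappa=0$ and $N\leq r$, then $q>2N-1$. So $M_{p,0}(N)=2N-1$ by Proposition \ref{prop:integer} and Lemma \ref{lem:far}.

\emph{Creating sign changes.} We adapt the usual proof that Descartes' rule is sharp. The functions $x^i$ and $x^i\ell(x)$ are positive for small $x>0$, and of any two of them one is $o$ of the other as $x\to0$. Order them by size in this sense. Since $|\delta|<1$, the functions $x^i$ and $x^i\ell$ are neighbours.

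Suppose that $F(\xi+x)\sim cg(x)$, with $g$ in this list and $c\neq0$. Record the signs of $F$ at finitely many test points where it is nonzero. Let the innermost ones be $\xi\pm t$, with $F$ having the sign of $cg(\pm t)$ there. Let $\tilde g$ be larger than $g$, and let $E(\xi+x)\sim\tilde g(x)$. Replace $F$ by $F+\tilde cE$, where $c\tilde c<0$ and $|\tilde c|$ is small enough to preserve all recorded signs. The new function is asymptotic to $\tilde c\tilde g$, and we add test points $\xi\pm\tilde t$ with $\tilde t$ small. This step creates a sign change between $\xi+\tilde t$ and $\xi+t$. If $g$ and $\tilde g$ have the same parity, it creates a second one between $\xi-t$ and $\xi-\tilde t$.

\emph{The lower bound.} Let $s=\lfloor N/(2r+2)\rfloor$. For $s=0$ use Lemma \ref{lem:far}. Otherwise put $n=r+1$ and $n'=N-s(r+1)\geq s(r+1)$. Start from a monic polynomial $F$ of degree $2n'$ which has zeroes of order $2r+1$ at $\xi_1,\ldots,\xi_s$, and whose other zeroes are real and simple. Record the $2n'-s(2r+1)$ sign changes at the simple zeroes.

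Treat the points $\xi_k$ one at a time. At $\xi_k$, perform the above step with $\tilde g$ running in increasing order through the $4r+2$ functions $x^i$ and $x^i\ell$, $0\leq i\leq2r$. As $E$ we take $\tilde g(x-\xi_k)$ plus a polynomial of degree less than $s(2r+1)$. By Hermite interpolation, we choose this polynomial to vanish to order at least $2r+1$ at $\xi_k$, and so that $E$ vanishes to order at least $2r+1$ at every other $\xi_l$. Then $E(\xi_k+x)\sim\tilde g(x)$, and $F$ keeps the form \eqref{eq:model}. For small $|\tilde c|$, the points not yet treated remain zeroes of order exactly $2r+1$.

Of the $4r+2$ steps at each point, $2r+1$ preserve parity. The final $F$ therefore has
\[
2n'-s(2r+1)+s(6r+3)=2N+2rs
\]
sign changes. Lemma \ref{lem:model} and Rolle's theorem give a nonconstant potential of at most $N$ charges with at least $2N-1+2rs$ distinct critical points.

\emph{The case $\kappa=0$, $N\geq r+2$.} Take $s=1$, $\xi_1=0$, $n=2$ and $n'=N-2\geq r$. The terms available in \eqref{eq:model} are the $2N$ functions
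\[
1,\ x,\ \ldots,\ x^{2n'},\qquad x^{2r-2}\ell,\quad x^{2r-1}\ell,\quad x^{2r}\ell.
\]
Start from the smallest and add the others in increasing order, with $E=\tilde g$. Three of the $2N-1$ steps preserve parity, so there are $2N+2$ sign changes. Divide by the coefficient of $x^{2n'}$ and apply Lemma \ref{lem:model}. We obtain a potential $V$ of at most $N$ charges such that $V-c$ has $2N+2$ sign changes. Hence $V$ has at least $2N+1$ critical points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p>-1$ was settled in Section \ref{sec:evaluation}. Propositions \ref{prop:odd} and \ref{prop:integer} cover the other pairs in \eqref{eq:admissible}. For all remaining pairs, Theorem \ref{thm:bad} shows that the bound fails at $N=2r+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Let $p>-1$, and suppose that $V$ has $2N-1$ distinct zeroes. Then $N\geq2$. As $\widehat V$ is even, $Z(\widehat V)$ is even, and hence at least $2N$. Choose coordinates in which $(1,0)$ is a zero of least multiplicity. The other zeroes have total multiplicity at least $2N-1$: this is clear if $(1,0)$ is simple, and otherwise the total is at least $2(2N-2)$. The potential $W(x)=\widehat V(x,1)=|x|^{-p}\widehat V(1,1/x)$ is $O(|x|^{-p-1})$, so it tends to zero at $\pm\infty$. By Rolle's theorem $W'$ has at least $2N$ zeroes, contradicting Theorem \ref{thm:main}.

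Let $q=-p$ be a positive integer. By Lemma \ref{lem:transform}, $\widehat V=T_qf_0$, where $f_0$ has $2S$ sign changes and $S\leq2N-2$ is even. If $q\geq S$ or $q$ is odd, Lemma \ref{lem:Sylvester} gives the bound. Otherwise $V$ is a polynomial of degree at most $q<S$.

Finally, let $p<-1$ be a noninteger. For $N=r+2$ we constructed a function $V-c$ with $2N+2$ sign changes. The constant $c$ is the limit of $c\,b^{p}(x^2+b^2)^{-p/2}$ as $b\to\infty$. So $N+1$ charges can produce $2(N+1)$ zeroes, and (1) fails.
\end{proof}

\section{Restrictions to circles}\label{sec:circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Let $x$ be the angle on the circle. The squared distance to a charge is either constant, or a positive multiple of $\cosh b-\cos(x-a)$ with $b>0$. Discard constants and collect terms, which can only decrease $N$. The restriction becomes
\[
V(x)=\sum_{j=1}^N\zeta_jG(x;z_j),\qquad G(x;a,b)=(\cosh b-\cos(x-a))^{-p/2},
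\]
with $\zeta_j\neq0$ and distinct points $z_j$ in the upper half of the cylinder $(\bbR/2\pi\mathbb Z)\times\bbR$. Differentiation gives $G_{aa}+G_{bb}+p\coth b\,G_b+\frac{p^2}4G=0$. By the hypergeometric equation, another solution is
\[
h(b)=(\cosh b)^{-p/2}\,{}_2F_1\Big(\frac p4,\frac{p+2}4;\frac{p+1}2;\tanh^2b\Big).
\]
The series has positive coefficients. It diverges at $1$, because its third parameter is the sum of the first two. Thus $H=G/h$ tends to zero uniformly as $b\to\pm\infty$. It solves \eqref{eq:pde} with $\beta=p\coth b-p/b+2h'/h$, so Lemma \ref{lem:local} is available.

Suppose that $V'$ vanishes to order at least $m_k$ at points $x_k$, with $m=\sum m_k=2N+1$. Every $v$ of the form \eqref{eq:v} then satisfies
\[
\sum_j\zeta_jh(b_j)v_a(z_j)=-\sum_{k,i}\eta_{k,i}V^{(i+1)}(x_k)=0.
\]
Hence the equations $\nabla v(z_j)=0$, for $1\leq j\leq N$, together with $\sum_k\eta_{k,0}=0$, impose at most $2N$ independent conditions on the $m$ coefficients. A nontrivial solution is unbounded near some pole, and so nonconstant. It has the $2N$ critical points $(a_j,\pm b_j)$.

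As in Proposition \ref{prop:count}, we pass to $v=\sum_{k=1}^m\eta_kH(x_k;\cdot)$ with $m$ distinct poles, keeping total multiplicity at least $2N$ in a union of small disks. Difference quotients preserve the condition $\sum\eta_k=0$. Since $m\geq3$, at no point $z$ are the numbers $H(x_k;z)$ all equal. So $\eta\mapsto v(z)$ is a submersion on the hyperplane $\sum\eta_k=0$. By parametric transversality, we may perturb within this hyperplane so that $0$ is a regular value of $v$ and all $\eta_k\neq0$.

Each pole again has degree $1$. Formula \eqref{eq:PH} therefore holds for small regular $\epsilon$, on the sphere obtained by adding the two ends to the cylinder. We extend $v$ by zero at the ends.

Suppose that a component of $\Sigma'$ is a disk, say with $v=\epsilon$ on its boundary. As $v$ has no local extremum on the cylinder, its minimum over this disk is attained only at ends. The disk thus contains an end, near which $v>0$. This is impossible, since $\sum\eta_k=0$ makes the mean of $v$ vanish on every circle $b=\text{const}\neq0$. Hence $\chi(\Sigma')\leq0$, and \eqref{eq:PH} yields $2N\leq m-2=2N-1$, a contradiction.
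\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLNZ}
Gal Binyamini, Avner Kiro, Alexander Logunov, Dmitry Novikov, and Dmitrii Zakharov,
\textit{Estimating the number of real zeros of linear combinations of radicals of polynomials},
arXiv:2609.02871 (2026).

\bibitem{Duan}
Xiuqing Duan,
\textit{Critical Points of Line Restrictions of Signed Point-Charge Potentials},
arXiv:2608.28376 (2026).

\bibitem{GNS}
Andrei Gabrielov, Dmitry Novikov, and Boris Shapiro,
\textit{Mystery of point charges},
Proc. London Math. Soc. (3) \textbf{95} (2007), no.~2, 443--472.

\bibitem{Milnor}
John W. Milnor,
\textit{Topology from the Differentiable Viewpoint},
Princeton University Press, Princeton, NJ, 1997.

\bibitem{DLMF}
\textit{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.

\bibitem{Oliveira}
Gon\c{c}alo Oliveira,
\textit{Critical points of point charge potentials along lines},
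arXiv:2609.00336 (2026).

\bibitem{PS}
George P\'olya and Isaac J. Schoenberg,
\textit{Remarks on de la Vall\'ee Poussin means and convex conformal maps of the circle},
Pacific J. Math. \textbf{8} (1958), no.~2, 295--334.

\bibitem{Reznick}
Bruce Reznick,
\textit{On the length of binary forms},
in Quadratic and Higher Degree Forms, Developments in Mathematics, Vol.~31, Springer, New York, 2013, 207--232.

\end{thebibliography}
\end{document}
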